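\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
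\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Radiative Transport for the Dirac Equation\\ with Slowly Varying or Static Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weak coupling limit of the three dimensional Dirac equation in a random electromagnetic field with correlation length $\eps$ and correlation time $\eps^\alpha$. Gu and Bal obtained a transport limit for Markovian fields with $\alpha=1$, outlined an extension to $\alpha>1/2$, and expected it to persist at $\alpha=0$. We prove the limit for every $\alpha\le1$, and for static fields, whenever the cumulants of the field are summable in space. The field need be neither Markovian nor Gaussian. For fields that mix only in time, we prove the limit for $\alpha>1/2$ and show that it can fail for every $\alpha\le1/2$.

The convergence holds on every bounded interval of kinetic time, uniformly over all initial data in the unit ball of $L^2$. The limit is deterministic, also for pure states, and solves a matrix-valued equation that keeps track of the spin.
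\end{abstract}

\section{Introduction}
An electron moving at relativistic speed through a disordered electromagnetic field obeys a Dirac equation with random coefficients. When the field has amplitude $\sqrt\eps$ and varies on the scale $\eps$ of the wavelength, formal expansions of the kind developed in \cite{RPK} predict a radiative transfer equation for the density in phase space. We ask how fast the field must fluctuate in time for this prediction to be true. Its correlation time is written $\eps^\alpha$, so that $\alpha=1$ corresponds to the period of the wave and $\alpha=0$ to the time between collisions.

Fast fluctuations make the analysis easier, and have been exploited for the Schr\"odinger equation in \cite{BPR,PV}. The Dirac equation was treated by Gu and Bal \cite{GB}; see also \cite{BGP}. Their main theorem concerns Markovian fields with $\alpha=1$ and Wigner transforms that are bounded in $L^2$, a condition which excludes pure states of norm one. In \cite[Section 5]{GB} they adapt the argument to $\alpha>3/4$, indicate how to reach $\alpha>1/2$, and state the expectation that the resulting elastic equation remains valid at $\alpha=0$.

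For static media, the known results concern other equations. The Schr\"odinger equation with a Gaussian potential was treated by Spohn \cite{Spohn} for short kinetic times and by Erd\H os and Yau \cite{EY} for all kinetic times. Longer times are reached in \cite{ESY,Her}, self-averaging on the lattice is proved in \cite{Chen,Butz}, and lattice waves with independent random masses are studied in \cite{LS}. A recent preprint of Wu \cite{Wu} derives polarized transport of the mean Wigner transform for Maxwell's equations in a dilute Poisson cloud. We know of no such result for the Dirac equation.

We settle the question for the whole range of $\alpha$. If the field decorrelates in space, in the sense of its cumulants, the transport limit holds for every $\alpha\le1$ and for static fields. If it mixes only in time, as in \cite{GB}, the limit holds for all such fields exactly when $\alpha>1/2$. In both positive results the initial data are arbitrary, and the Wigner transform is self-averaging. For normalized pure states the opposite was anticipated in \cite[Section 6]{GB}.

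Under spatial decorrelation, the proof rests on two steps. We first bound each term of the Dyson series with no logarithmic loss, however the field depends on time. This combines Kato smoothing \cite{Kato} with row and column estimates like those used for noncommutative Khintchine inequalities \cite{Buchholz}; compare the operator norm bounds of Black, Drogin and Hern\'andez \cite{BDH}. The bound gives convergence for short kinetic times, as in \cite{Spohn}. We then observe that the time of convergence does not shrink when the series is applied to one of its own terms. In the spirit of Nelson's analytic vectors \cite{Nelson}, unitarity then reduces any kinetic time to a number of diagrams that is independent of $\eps$. The splitting of time and the treatment of crossing diagrams go back to \cite{EY}, and the periodically renewed field that we use for comparison is the device of Breteaux \cite{Breteaux}.

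Section \ref{sec:main} contains the hypotheses and the theorems, and Section \ref{sec:outline} the plan of the proof and some reductions. Fields that decorrelate in space are treated in Section \ref{sec:proof}, and fields that mix only in time in Section \ref{sec:time}. Section \ref{sec:conclusion} lists what remains open.

\section{Main results}\label{sec:main}
We set the charge and the speed of light equal to one and fix a mass $m>0$. With $\gamma^\mu$ the Dirac matrices, let $\Gamma_\mu=\gamma^0\gamma^\mu$. Thus $\Gamma_0=I_4$, while $\Gamma_1,\Gamma_2,\Gamma_3,\gamma^0$ are Hermitian, anticommute, and have square $I_4$. Put
\[
Q(\xi)=\sum_{j=1}^3\xi_j\Gamma_j+m\gamma^0,\qquad E(\xi)=\sqrt{m^2+|\xi|^2},\qquad \Pi_\pm=\frac12\Big(I_4\pm\frac QE\Big).
\]
With $D=-i\nabla_x$, the equation is
\begin{equation}\label{eq:dirac}
i\eps\partial_t\Psi^\eps=\Big(Q(\eps D)-\sqrt\eps\sum_{\mu=0}^3A_\mu\big(\frac t{\eps^\alpha},\frac x\eps\big)\Gamma_\mu\Big)\Psi^\eps,\qquad \Psi^\eps(0)=\Psi_0\in L^2(\R^3;\CC^4).
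\end{equation}
Here $\Psi_0$ is deterministic and $\alpha\in[-\infty,1]$. The value $\alpha=-\infty$ stands for the static field $A(0,x/\eps)$. Our fields are locally bounded and solutions propagate at speed at most one, so \eqref{eq:dirac} defines a unitary evolution.

\subsection{Wigner transform and test functions}
The Wigner transform of the solution is
\[
W_\eps(t,x,\xi)=\int_{\R^3}e^{i\xi\cdot y}\,\Psi^\eps(t,x-\frac{\eps y}2)\Psi^\eps(t,x+\frac{\eps y}2)^*\frac{dy}{(2\pi)^3}.
\]
It acts on a matrix symbol $a$ by $\la W_\eps,a\ra=\int\Tr(aW_\eps)\,dx\,d\xi=\la\Psi^\eps,a^w\Psi^\eps\ra$, where $a^w=a^w(x,\eps D)$ is the Weyl quantization. Symbols that commute with $Q(\xi)$ test the propagating modes $\Pi_\pm W_\eps\Pi_\pm$. Those that anticommute with it test the cross modes $\Pi_\pm W_\eps\Pi_\mp$.

Let $\X$ be the space of continuous $4\times4$ matrix functions $b(\xi)$ that vanish at infinity and commute with $Q(\xi)$, with the supremum norm. Let $\A$ be the space of symbols
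\begin{equation}\label{eq:A}
a(x,\xi)=\int_{\R^3}e^{ik\cdot x}b_k(\xi)\,dk,\qquad \|a\|_\A=\int_{\R^3}\|b_k\|_\X\,dk<\infty.
\end{equation}
We have $\|a^w\|\le\|a\|_\A$. Every Schwartz symbol that commutes with $Q$ belongs to $\A$, and those with compact support are dense.

\subsection{The random field}
Let $R_{\mu\nu}(t,x)=\E\{A_\mu(t,x)A_\nu(0,0)\}$, and set
\[
\tilde R(t,p)=\int e^{-ip\cdot x}R(t,x)\,dx,\qquad \hat R(\omega,p)=\int e^{-i\omega t}\tilde R(t,p)\,dt .
\]
The following is assumed throughout, with $\la p\ra=(1+|p|^2)^{1/2}$.

\medskip\noindent\textbf{(R)} The field $A$ is real, measurable, centered and stationary in $(t,x)$, and $\sup_{[0,1]^4}|A|$ has moments of all orders. The function $\hat R$ is continuous, smooth in $p$, and satisfies $|\partial_p^\beta\hat R(\omega,p)|\le C_{\beta,n}\la\omega\ra^{-2}\la p\ra^{-n}$ for all $\beta,n$.

\medskip\noindent This allows Schwartz covariances, and also the time dependence $e^{-|t|}$ of a jump process. The four components may be correlated. When $\alpha=-\infty$ we also admit a field $A(x)$ with no time variable and Schwartz covariance $R(x)$. Only the covariance at $t=0$ enters in that case, so we may write $R(t,x)=e^{-t^2}R(x)$ in all formulas.

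We add one of two decorrelation hypotheses. Let $\square_z=z+[0,1)^3$ for $z\in\Z^3$. Given indices $\mu_1,\dots,\mu_n$, consider the representations of the joint cumulant
\begin{equation}\label{eq:rep}
\mathrm{Cum}\big(A_{\mu_1}(t_1,x_1),\dots,A_{\mu_n}(t_n,x_n)\big)=\int\prod_{j=1}^nv_j(\theta;t_j,x_j)\,\nu(d\theta),\qquad t_j\in\R,\ x_j\in\square_{z_j},
\end{equation}
in which $\nu$ is a complex measure on some space and the $v_j$ are measurable with $|v_j|\le1$. Let $c_n(z_1,\dots,z_n)$ be the infimum of the total variation of $\nu$, maximized over the indices.

\medskip\noindent\textbf{(S)} \emph{Decorrelation in space.} For some $C$ and all $n\ge2$, $\sum_{z_2,\dots,z_n}c_n(0,z_2,\dots,z_n)\le n^{Cn}$.

\medskip\noindent\textbf{(M)} \emph{Mixing in time.} The field is bounded. For some $C$, all $r\ge0$, and every bounded function $F$ of the field at times $\ge t+r$,
\[
\big|\E\{F\,|\,A(t',\cdot),\,t'\le t\}-\E F\big|\le Ce^{-r/C}\|F\|_\infty .
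\]

The Markov processes with a spectral gap considered in \cite{GB} satisfy (M). The case $n=2$ of (S) follows from (R). Indeed, multiply $R(t,x)$ by a smooth cutoff equal to one on $\square_0-\square_z$, use Fourier inversion as the representation \eqref{eq:rep}, and integrate by parts in $p$. This gives
\begin{equation}\label{eq:c2}
c_2(0,z)\le C\la z\ra^{-4}\sum_{|\beta|\le4}\|\partial_p^\beta\hat R\|_{L^1(\R^4)}.
\end{equation}
Hence \emph{every Gaussian field satisfying} (R) \emph{satisfies} (S). So does \emph{every bounded field with a finite range of dependence in space}, meaning that its histories over two sets further apart than some fixed distance are independent. In that case the cumulant is a combination, with coefficients of total size at most $n^nn!$, of products of moments. Each product has the form \eqref{eq:rep}, with $\theta$ a family of independent copies of the field. Moreover $c_n(0,z_2,\dots,z_n)=0$ unless all $|z_j|\le Cn$.

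\subsection{Main theorems}
If $\alpha=1$, let $\sigma=1$ and $S=\hat R$. If $\alpha<1$, let $\sigma=0$ and $S(\omega,p)=2\pi\delta(\omega)\tilde R(0,p)$. With sums over $\varsigma,\varsigma'=\pm$ and $0\le\mu,\nu\le3$, define
\begin{align}
\G b(\xi)&=\sum\int\frac{dq}{(2\pi)^3}\,S_{\mu\nu}\big(\varsigma'E(q)-\varsigma E(\xi),\xi-q\big)\,\Pi_\varsigma(\xi)\Gamma_\mu\Pi_{\varsigma'}(q)b(q)\Gamma_\nu\Pi_\varsigma(\xi),\label{eq:gain}\\
\Sigma(\xi)&=\sum\int_0^\infty\!dr\int\frac{dq}{(2\pi)^3}\,e^{ir(\varsigma E(\xi)-\varsigma'E(q))}\tilde R_{\mu\nu}(\sigma r,\xi-q)\,\Pi_\varsigma(\xi)\Gamma_\mu\Pi_{\varsigma'}(q)\Gamma_\nu\Pi_\varsigma(\xi).\label{eq:loss}
\end{align}
The only critical point of $E$ is nondegenerate, so stationary phase gives
\begin{equation}\label{eq:disp}
\Big|\int_{\R^3}e^{irE(q)}g(q)\,dq\Big|\le C_g\la r\ra^{-3/2},
\end{equation}
where $C_g$ is a Schwartz seminorm of $g$. Thus the integral in $r$ in \eqref{eq:loss} converges. Set
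\[
\C b=\G b-\Sigma^*b-b\Sigma,\qquad \sv=\frac\xi E(\Pi_+-\Pi_-),\qquad \Li=\sv\cdot\nabla_x+\C .
\]
The operator $\C$ is bounded on $\X$ (Lemma \ref{lem:second}). Hence $\Li_k=ik\cdot\sv+\C$ is bounded, with $\|e^{t\Li_k}\|\le e^{t\|\C\|}$, and $e^{t\Li}$ acts on $\A$ by $b_k\mapsto e^{t\Li_k}b_k$.

\begin{theorem}\label{thm:main}
Assume {\rm(R)} and one of the following:
\begin{enumerate}
\item[(a)] {\rm(S)} holds and $-\infty\le\alpha\le1$;
\item[(b)] {\rm(M)} holds and $1/2<\alpha\le1$.
\end{enumerate}
Then for every $T<\infty$ and $a\in\A$,
\begin{equation}\label{eq:main}
\lim_{\eps\to0}\ \sup_{\|\Psi_0\|\le1}\E\sup_{0\le t\le T}\big|\la W_\eps(t),a\ra-\la W_\eps(0),e^{t\Li}a\ra\big|=0.
\end{equation}
For every Schwartz symbol $a$ that anticommutes with $Q$,
\begin{equation}\label{eq:cross}
\lim_{\eps\to0}\ \sup_{\|\Psi_0\|\le1}\E\sup_{0\le t\le T}\Big|\int_0^t\la W_\eps(t'),a\ra\,dt'\Big|=0.
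\end{equation}
\end{theorem}

The range in (b) is optimal, and (S) cannot be dropped from (a).

\begin{theorem}\label{thm:sharp}
There is a Markov jump field with bounded spatial frequencies, satisfying {\rm(R)} and {\rm(M)}, for which \eqref{eq:main} fails for every $\alpha\in[-\infty,1/2]$. It fails even if $W_\eps(t)$ is replaced by its expectation.
\end{theorem}

\subsection{Comments on the limiting equation}
Suppose that the initial data are bounded in $L^2$ and that $W_\eps(0)$ converges in $\mathcal S'$ to a Wigner measure $W_0$, as it always does along a subsequence \cite{GMMP}. By density, the convergence holds uniformly on compact subsets of $\A$. Theorem \ref{thm:main} then says that $\sum_\pm\Pi_\pm W_\eps\Pi_\pm$ converges weakly, in probability and locally uniformly in time, to the deterministic solution of
\begin{equation}\label{eq:rte}
\partial_tW+\sv\cdot\nabla_xW=\G W-\Sigma W-W\Sigma^*,\qquad W(0)=\sum_\pm\Pi_\pm W_0\Pi_\pm ,
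\end{equation}
defined by $\la W(t),a\ra=\la W_0,e^{t\Li}a\ra$. For all $\alpha<1$ the equation is the same: scattering is elastic, and electrons decouple from positrons.

The matrix $\Sigma+\Sigma^*=\G I_4$ is the total scattering rate, and the anti-Hermitian part of $\Sigma$ acts on the spin by a commutator. Since $\Gamma_\mu Q(q)\Gamma_\mu$ and $Q(\xi)$ have a scalar anticommutator, $\Pi_\varsigma(\xi)\Gamma_\mu\Pi_{\varsigma'}(q)\Gamma_\mu\Pi_\varsigma(\xi)$ is a multiple of $\Pi_\varsigma(\xi)$. For example,
\begin{equation}\label{eq:omega}
\Pi_+(\xi)\Pi_+(q)\Pi_+(\xi)=\omega_0(\xi,q)\Pi_+(\xi),\qquad \omega_0=\frac{E(\xi)E(q)+\xi\cdot q+m^2}{2E(\xi)E(q)}>0 .
\end{equation}
So for diagonal $R$ the densities $\Tr(\Pi_\pm W)$ obey a closed system. If also $R$ is even in $t$ and $\alpha=1$, it is the system in the main theorem of \cite{GB}.

\begin{remark}
By linearity, \eqref{eq:main} extends to Hermitian density operators $\varrho$ of bounded trace norm. For $a\in C_c^\infty\cap\A$ it also extends to the setting of \cite{GB}, where $W_\eps(0)$ is bounded in $L^2$, that is, $\|\varrho\|_{HS}^2\le C\eps^3$. The part of $\varrho$ with eigenvalues of modulus above $\delta\eps^3$ has trace norm at most $C/\delta$, so the theorem applies to it. The rest has, at all times, operator norm at most $\delta\eps^3$ and Wigner transform bounded in $L^2$. A symbol in $C_c^\infty$ has a quantization of trace norm $O(\eps^{-3})$. Hence the pairing of the rest with a compact set of symbols in $L^2$ tends to zero with $\delta$, uniformly in $\eps$. The set $\{e^{t\Li}a:t\le T\}$ is compact in $L^2$, because $\C$ is bounded on $L^2$ by Schur's test.
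\end{remark}

\section{Outline of the proof}\label{sec:outline}
In case (a) we divide time into intervals of a small length $h$ that does not depend on $\eps$. We approximate the solution by a polynomial in the field whose degree is also independent of $\eps$. For this polynomial we show that the variance of an observable vanishes, and that its mean is asymptotically unchanged if the field is resampled on each interval. For the resampled field, the limit is found from second order perturbation theory by letting $h\to0$. In case (b) we take $h$ to be a power of $\eps$, and mixing replaces the resampling.

We write $\|X\|_{(p)}=(\E\|X\|^p)^{1/p}$ and $\ell=\log(1/\eps)$. The notation $\les$ hides a constant independent of $\eps$. All estimates and limits are uniform in the initial data.

\subsection{Reduction to plane wave observables}
By density we may take $a\in C_c^\infty$. Expanding in powers of $\C$ shows that the symbols $e^{t\Li}a$, $t\le T$, are supported in a fixed ball in $x$. For $\chi\in C_c^\infty(\R^3)$, the representation \eqref{eq:A} gives $\|\chi a^w\chi-(\chi^2a)^w\|\to0$, uniformly on compact subsets of $\A$. By finite speed of propagation, both terms in \eqref{eq:main} therefore change by $o(1)$ if $\Psi_0$ is multiplied by a cutoff equal to one on a large ball. The same applies to \eqref{eq:cross}. So we assume that $\Psi_0$ is supported in a fixed ball $|x|\le\rho$.

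The function $\psi(s,x)=\eps^{3/2}\Psi^\eps(\eps s,\eps x)$, with initial value $\psi_0$, solves
\[
i\partial_s\psi=(H+\sqrt\eps\,V(s))\psi,\qquad H=Q(D),\qquad V(s,x)=-\sum_\mu A_\mu(\sigma_\eps s,x)\Gamma_\mu,
\]
where $\sigma_\eps=\eps^{1-\alpha}\le1$ tends to $\sigma$. Let $M_\eps$ be the supremum of $|V|$ over $0\le s\le T/\eps$ and $|x|\le(\rho+T)/\eps$. This involves $O(\eps^{-4})$ unit cells of the field, so $\E M_\eps^{32}\les\eps^{-4}$ and
\begin{equation}\label{eq:M}
\|M_\eps\|_{(8)}\les\eps^{-1/8}.
\end{equation}

Fix $k\in\R^3$. In the new variables the symbol $e^{ik\cdot x}b(\xi)$ is quantized as $e^{i\eps k\cdot x}b(D+\eps k/2)$. For $b\in\X$ this differs by $o(1)$ in norm from
\[
O(b)=\sum_\pm\Pi_\pm(D)e^{i\eps k\cdot x}b(D)\Pi_\pm(D),\qquad \|O(b)\|\le\|b\|_\X .
\]
These observables evolve under the free dynamics by
\begin{equation}\label{eq:free}
O_t(b):=e^{itH/\eps}O(b)e^{-itH/\eps}=O(e^{itw_\eps}b),\qquad w_\eps=\frac{E(\xi+\eps k)-E(\xi)}\eps(\Pi_+-\Pi_-).
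\end{equation}
Here $w_\eps=k\cdot\sv+O(\eps)$ uniformly in $\xi$, and its derivatives are bounded. Put
\[
\phi(t)=e^{itH/\eps}\psi(t/\eps),\qquad F_b(t)=\la\phi(t),O_t(b)\phi(t)\ra .
\]
By dominated convergence in $k$, \eqref{eq:main} follows once we show, for each $k$ and $b\in\X$, that
\begin{equation}\label{eq:goal}
\E\sup_{t\le T}\big|F_b(t)-F_{e^{t\Li_k}b}(0)\big|\to0 .
\end{equation}

\subsection{Dyson series and diagrams}
Let $\V(s)=e^{isH}V(s)e^{-isH}$. For $I=[t',t]$, let $U(I)$ be the unitary propagator taking $\phi(t')$ to $\phi(t)$. Its Dyson terms are $U_0=1$ and
\[
U_n(I)=(-i\sqrt\eps)^n\int_{t'/\eps<s_1<\dots<s_n<t/\eps}\V(s_n)\cdots\V(s_1)\,ds,\qquad U_{<N}=\sum_{n<N}U_n .
\]
A \emph{monomial} of degree $\sum n_i$ is a vector $U_{n_l}(I_l)\cdots U_{n_1}(I_1)\psi_0$, where $I_1,\dots,I_l\subset[0,T]$ are consecutive intervals starting at $0$. By finite speed of propagation, it involves $V$ only in the region that defines $M_\eps$.

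A \emph{word} is a product
\[
\sW=B_lU^\#_{n_l}(I_l)\cdots B_1U^\#_{n_1}(I_1)B_0,\qquad n_i\ge1,
\]
where the intervals are arbitrary, the $B_i$ are deterministic contractions, and $\#$ denotes a possible adjoint. Its $n=\sum n_i$ potentials are called \emph{vertices} and are numbered from right to left. Expressing moments through cumulants gives
\begin{equation}\label{eq:cum}
\E\sW=\sum_\pi\sW_\pi ,
\end{equation}
where $\pi$ runs over the partitions of the vertices without singletons. To form the \emph{diagram} $\sW_\pi$, write the cumulant of each block as a superposition of products $\prod v_j$, and put $v_j$ in place of the field at vertex $j$. We use either \eqref{eq:rep}, summed over the cubes, or Fourier inversion of $R$ when the blocks are pairs.

Both choices give the same operator. This fact and \eqref{eq:cum} are instances of Fubini's theorem when the operators separating the vertices have bounded, compactly supported kernels. They follow in general by bounded strong limits. If the field is unbounded, we use \eqref{eq:cum} only for products of matrix elements between monomials, in which $V$ may be cut off to a bounded region.

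\section{Fields that decorrelate in space}\label{sec:proof}
We prove Theorem \ref{thm:main}(a). Section \ref{sec:cross}, the case of pairings in Lemma \ref{lem:word}, and Lemmas \ref{lem:string} and \ref{lem:second} use only (R), and serve for part (b) as well.

\subsection{Cross modes}\label{sec:cross}
The argument is that of \cite{GB}. It suffices to treat $B=e^{i\eps k\cdot x}b(D)$, with $b$ bounded and anticommuting with $Q$. Let $b'=(2iQ)^{-1}b$ and $B'=e^{i\eps k\cdot x}b'(D)$. Then $i[H,B']=B+O(\eps)$. With $\psi$ evaluated at $t/\eps$, we get
\[
\eps\frac d{dt}\la\psi,B'\psi\ra=\la\psi,B\psi\ra+O(\eps+\sqrt\eps M_\eps).
\]
Integrating in $t$ and using \eqref{eq:M} proves \eqref{eq:cross}.

\subsection{A bound on every diagram}
Let $\one_z$ be the indicator of $\square_z$. We need a standard resolvent bound of Agmon's type \cite{Agmon}, uniform in the positions of the cubes.

\begin{lemma}\label{lem:res}
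There is $K$ such that $\|\one_z(H-\zeta)^{-1}\one_{z'}\|\le K$ for all $z,z'\in\Z^3$ and $\zeta\notin\R$.
\end{lemma}
\begin{proof}
We have $(H-\zeta)^{-1}=(H+\zeta)(-\Delta-\kappa^2)^{-1}$, with $\kappa^2=\zeta^2-m^2$ and $\mathrm{Im}\,\kappa>0$. If $|\kappa|\le1$, the convolution kernel is $O(|x|^{-1}+|x|^{-2})$ and Schur's test applies.

Let $|\kappa|>1$, so that $|\zeta|\les|\kappa|$. Choose $\chi_1,\chi_2,\chi_3\in C_c^\infty$ whose sum is one near the unit sphere, with $|\xi|^2-\xi_j^2\le3/4$ on the support of $\chi_j$. The symbol of the resolvent is uniformly bounded on the support of $1-\sum\chi_j(\xi/|\kappa|)$.

Consider the piece with $\chi_1$, and write $\xi=(\xi_1,\xi')$. For $|\xi'|^2\le3|\kappa|^2/4$ the resolvent acts as convolution in $x_1$ with
\[
(Q(D_1,\xi')+\zeta)\frac{ie^{i\kappa_1|x_1|}}{2\kappa_1},\qquad \kappa_1^2=\kappa^2-|\xi'|^2,\quad \mathrm{Im}\,\kappa_1>0 .
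\]
This function is uniformly bounded, since $|\kappa|/2\le|\kappa_1|\le2|\kappa|$. So the resolvent restricted to these $\xi'$ is uniformly bounded between any two slabs of unit width in $x_1$. The factor $\chi_1(D/|\kappa|)$ is a superposition of translations with bounded total mass, and preserves this property. The other two pieces are identical.
\end{proof}

A vertex is \emph{inner} if it is neither the first nor the last in its block.

\begin{lemma}\label{lem:word}
Let $h_i\ge|I_i|$ be positive, and put $\eta_i=\eps n_i/h_i$. If $\pi$ has $n_*$ inner vertices, then
\begin{equation}\label{eq:word}
\|\sW_\pi\|\le C^n\big(n^C\max_i\eta_i^{1/2}\big)^{n_*}\prod_i\Big(\frac{h_i}{n_i}\Big)^{n_i/2},
\end{equation}
where $C$ depends only on $m$ and the constant in {\rm(S)}. For a pairing, one may attach a different covariance to each pair, and the bound is then proportional to the product of the corresponding sums $\sum_zc_2(0,z)$.
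\end{lemma}
\begin{proof}
Consider one factor $U_{n_i}(I_i)$. Shift $I_i/\eps$ to $[0,L]$ and let $\eta=\eta_i$. For $f\in L^2(\R^3)$ and $g\in L^2(\R;L^2(\R^3))$ define
\begin{gather*}
G_{\rm in}f(s)=\one_{s>0}\,e^{-s(iH+\eta)}f,\qquad Gg(s)=\int_{-\infty}^se^{-(s-s')(iH+\eta)}g(s')\,ds',\\
G_{\rm out}g=\int_0^Le^{-(L-s)(iH+\eta)}g(s)\,ds .
\end{gather*}
Up to deterministic unitary factors at the two ends,
\begin{equation}\label{eq:chain}
U_{n_i}(I_i)=\eps^{n_i/2}e^{\eta L}\,G_{\rm out}VGV\cdots GVG_{\rm in},\qquad e^{\eta L}\le e^{n_i}.
\end{equation}
Plancherel's theorem in $s$, Lemma \ref{lem:res} and the identity $G^*G=GG^*=(G+G^*)/2\eta$ give
\[
\|G\|\le\eta^{-1},\qquad \|\one_zG\|,\ \|G\one_z\|\le(K/\eta)^{1/2},\qquad \|\one_zG\one_{z'}\|\le K .
\]
Letting $\eta\to0$ in $\one_z(G+G^*)\one_z$ shows that the operator with kernel $\one_ze^{-i(s-s')H}\one_z$ has norm at most $2K$. Therefore
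\[
\|G_{\rm in}\|,\ \|G_{\rm out}\|\le\eta^{-1/2},\qquad \|\one_zG_{\rm in}\|,\ \|G_{\rm out}\one_z\|\le(2K)^{1/2}.
\]
In summary, each side of a vertex costs a constant if the adjacent propagator is localized there to a cube, and $C\eta^{-1/2}$ otherwise. The same holds for the adjoint of \eqref{eq:chain}.

For each block, fix the indices $\mu_j$, the positions $z_j$ of its cubes relative to the first one, and the parameter $\theta$ in \eqref{eq:rep}. By stationarity, what remains is a sum over a label $y\in\Z^3$, one for each block. Vertex $j$ carries the translate $v_j^y$ of $v_j$, supported in $\square_{y+z_j}$. We perform this sum by letting all operators between the first and last vertices of the block act on sequences $(g_y)\in\ell^2(\Z^3)$. The vertices of the block act by
\[
\text{first: } g\mapsto(v_j^yg)_y,\qquad \text{inner: } (g_y)\mapsto(v_j^yg_y)_y,\qquad \text{last: } (g_y)\mapsto\sum_yv_j^yg_y .
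\]
These maps are contractions, because $|v_j|\le1$ and the cubes are disjoint. When several blocks are open we take the tensor product of their label spaces.

The propagators and the $B_i$ act diagonally in all labels. We may insert $\one_{y+z_j}$ after a first vertex, before a last vertex, and on both sides of an inner vertex, since the label $y$ is present there. The norm of a diagonal operator is the supremum of the norms of its entries, so the bounds above apply. A first or last vertex in the $i$th factor thus costs $C\sqrt\eps\,\eta_i^{-1/2}=C(h_i/n_i)^{1/2}$. An inner vertex costs $C\sqrt\eps=C(h_i/n_i)^{1/2}\eta_i^{1/2}$.

Finally we sum over the parameters that were fixed. By (S), a pair contributes a constant, and a block of size $n'\ge3$ contributes at most $C^{n'}(n')^{Cn'}\le C^{n'}n^{3C(n'-2)}$.
\end{proof}

A partition with $n_*$ inner vertices has $(n-n_*)/2$ blocks. It is determined by the set of first vertices and by the assignment of every other vertex to one of them. So there are at most $2^nn^{(n+n_*)/2}$ such partitions. For small $\eps$ it follows that
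\begin{equation}\label{eq:sum}
\sum_\pi\|\sW_\pi\|\le\prod_i\Big(\frac{Cnh_i}{n_i}\Big)^{n_i/2}\qquad\text{if } n\le\ell^3\text{ and } h_i\ge\max(|I_i|,\eps^{3/4}).
\end{equation}
For fixed orders and intervals, \eqref{eq:word} also shows that every diagram other than a pairing is $O(\sqrt\eps)$.

\subsection{Truncation at an order independent of $\eps$}
Fix a grid $t_j=jh$, $0\le j\le J$, with $t_J\le T$, and let $I_j=[t_{j-1},t_j]$. The \emph{renewed field} uses an independent copy of $A$ on each $I_j$. Quantities built from it are marked by $\circ$. Its diagrams are exactly those diagrams of the original field in which no block meets two different grid intervals. Thus \eqref{eq:sum} applies to it too.

\begin{proposition}\label{prop:trunc}
There is $h_0>0$ with the following property. If $h\le h_0$ and $\delta>0$, there are integers $N_1,\dots,N_J$ such that for all small $\eps$ and all $j\le J$,
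\[
\|\phi(t_j)-X_j\|_{(4)}\le\delta,\qquad X_j:=U_{<N_j}(I_j)\cdots U_{<N_1}(I_1)\psi_0 .
\]
The same integers work for the renewed field.
\end{proposition}
\begin{proof}
If $Y$ is a monomial, then $\|Y\|^8=\la\psi_0,\sW\psi_0\ra$ for a word in which three of the $B_i$ are the rank one operator $\psi_0\psi_0^*$. Hence $\|Y\|_{(8)}$ is bounded by the right side of \eqref{eq:sum}, with a larger $C$, when its degree is at most $\ell^3/8$.

Let $Y$ have fixed degree $n_0$. Let $I,I'$ be consecutive intervals that follow it, of lengths at most $h,h'$, where $h,h'\ge\eps^{3/4}$. With $N=n_0+n+n'$ we have $(N/n)^n\le e^N$ and $(N/n')^{n'}\le e^N$. The factors of $Y$ contribute at most $(C(1+T)N)^{n_0/2}\le C_{n_0}e^N$. Setting $N_\eps=\lceil\ell^2\rceil$, we obtain for small $\eps$
\begin{equation}\label{eq:restart}
\|U_{n'}(I')U_n(I)Y\|_{(8)}\le C_{n_0}(C_*h')^{n'/2}(C_*h)^{n/2},\qquad 0\le n,n'\le N_\eps .
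\end{equation}
The essential point is that $C_*$ does not depend on $n_0$. Let $h_0=1/(4C_*)$.

For $I=[t',t]$ and $h\le h_0$, Duhamel's formula reads
\[
\big(U(I)-U_{<N_\eps+1}(I)\big)Y=-i\sqrt\eps\int_{t'/\eps}^{t/\eps}U([\eps s,t])\,\V(s)\,U_{N_\eps}([t',\eps s])Y\,ds .
\]
By unitarity, H\"older's inequality, \eqref{eq:M} and \eqref{eq:restart}, its $\|\cdot\|_{(4)}$ norm is $O(\eps^{-1}2^{-N_\eps})=O(\eps^\infty)$. Summing \eqref{eq:restart} gives, for each fixed $N$,
\begin{equation}\label{eq:tail}
\|(U(I)-U_{<N}(I))Y\|_{(4)}\le2C_{n_0}(C_*h)^{N/2}+O(\eps^\infty).
\end{equation}
By unitarity again,
\[
\|\phi(t_j)-X_j\|\le\|\phi(t_{j-1})-X_{j-1}\|+\|(U(I_j)-U_{<N_j}(I_j))X_{j-1}\| .
\]
Once $N_1,\dots,N_{j-1}$ are chosen, $X_{j-1}$ is a fixed finite sum of monomials. By \eqref{eq:tail} we can choose $N_j$ so that the last term has $\|\cdot\|_{(4)}$ norm at most $\delta/J$.
\end{proof}

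\subsection{Convergence of the expectation}
Fix $t=t_J$ and monomials $Y,Y'$ of fixed degrees on the intervals $I_1,\dots,I_J$. Let
\[
\Theta=\la Y',O_t(b)Y\ra .
\]
Up to $o(1)$, only finitely many pairings contribute to $\E\Theta$ and $\E|\Theta|^2$. To show that one of them tends to zero, we may assume that $b\in C_c^\infty$ and that $\hat R$ is supported in a ball $|p|\le P$. Indeed, by Lemma \ref{lem:word} and \eqref{eq:c2}, the errors made by approximating $b$ and by cutting off $\hat R$ smoothly are small uniformly in $\eps$. Each vertex now changes the momentum by at most $P$. So all momenta lie in a fixed ball, and within the diagram we may restrict $\hat\psi_0$ to that ball.

Where a power of $\eps$ is to be gained, we can also remove the time ordering. Let $n$ be the number of vertices. Replace each ordering constraint $\one_{s'>s}$ by $g(s'-s)$, where $g=\one_{[0,T/\eps]}*\eps^{-n}\one_{[0,\eps^n]}$. The integrand is bounded and is changed on a set of times of measure $O(\eps)$. Moreover $\|\hat g\|_{L^1}\les\ell$. Now apply Fourier inversion to $g$ and $R$. Up to $O(\eps)$, the diagram becomes a superposition, of total mass $O(\ell^n)$, of expressions in which each vertex is an operator
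\[
Z(p)=\sqrt\eps\int_{I/\eps}e^{ius}e^{isH}\Gamma_\mu e^{ip\cdot x}e^{-isH}\,ds .
\]
Here $u\in\R$, $\mu$ and $I$ depend on the vertex, and $u$ absorbs the frequency $\sigma_\eps\omega$ of the field. The first and last vertices of a pair $c$ carry $p_c$ and $-p_c$, and $p_c$ is integrated over $|p_c|\le P$ against a bounded weight. We call such a product of vertices and observables a \emph{string}.

\begin{lemma}\label{lem:string}
The following bounds hold on functions with momenta in a fixed ball, uniformly in the frequencies $u$. A string whose vertices form $N$ pairs has norm $O(\ell^N)$. If two of its pairs cross, it has norm $O(\eps\ell^{N+1})$. Finally,
\begin{equation}\label{eq:weak}
\int_{|p|\le P}|\la g,Z(p)f\ra|^2\,dp\les\eps^{1/2}\ell^2\,\|f\|^2\|g\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The operator $Z(p)$ sends momentum $\xi$ to $\xi+p$ and multiplies by a matrix of norm at most $C\sqrt\eps\,\sd(\xi+p,\xi)$, where
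\[
\sd(q,\xi)=\sum_{\pm,\pm}\frac1{\eps+|u\pm E(q)\pm E(\xi)|}\le\frac4\eps .
\]
The shift $\eps k$ caused by an observable changes $\sd$ by a bounded factor, so we ignore it. All integrals below are over bounded sets, and $u$ may vary from one factor $\sd$ to another. Using $\int_{S^2}|r\theta-\xi|^{-1}d\theta\le4\pi/r$ and $r\,dr=E\,dE$, we get
\begin{equation}\label{eq:one}
\int\sd(q,\xi)\big(1+|q-\xi|^{-1}\big)\,dq\les\ell .
\end{equation}
In bipolar coordinates with foci $y\ne y'$, for $F\ge0$,
\begin{equation}\label{eq:two}
\int F\big(E(q-y),E(q-y')\big)\,dq\le\frac{2\pi}{|y-y'|}\iint F(E_1,E_2)\,E_1E_2\,dE_1\,dE_2 .
\end{equation}

For the first claim, bound $\sd$ by $4/\eps$ at the last vertex of each pair. This cancels the prefactor $\eps^N$. The factor at the first vertex of $c$ depends only on the initial momentum, on $p_c$, and on the momenta of pairs opened earlier. Integrate the $p_c$ in reverse order of opening, using \eqref{eq:one}.

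Suppose there is a crossing. Let $j$ be the earliest vertex that closes a pair $c$ while some pair opened after $c$ is still open, and let $c'$ be the most recently opened such pair. The vertices strictly between the first vertex of $c'$ and $j$ are paired among themselves. So if $c'$ opens by taking momentum $q'$ to $q$, the factor at $j$ is $\sd(q-p_c,q)$. Keep this factor, which saves $\eps^{-1}$, and integrate in the same order as before. By \eqref{eq:two}, the integral over $p_{c'}$ is
\[
\int\sd(q,q')\,\sd(q-p_c,q)\,dq\les\ell^2/|p_c| .
\]
The singularity $1/|p_c|$ is absorbed by \eqref{eq:one} when $p_c$ is integrated.

For \eqref{eq:weak}, take unit vectors and let $f,g$ now denote the moduli of their Fourier transforms. With $q=\xi+p$ and $q'=\xi'+p$, the left side is at most
\[
C\eps\iiint f(\xi)g(q)f(\xi')g(q')\,\sd(q,\xi)\,\sd(q',\xi')\,d\xi\,d\xi'\,dp .
\]
Let $w=\xi+\xi'+p=q+\xi'=q'+\xi=q+q'-p$. Where $|w|\ge\sqrt\eps$, bound the product of the first four factors by $g(q)^2f(\xi')^2+g(q')^2f(\xi)^2$. In the first term fix $q,\xi'$ and integrate in $p$ by \eqref{eq:two}, with foci $q$ and $-\xi'$. The result is $O(\ell^2\eps^{-1/2})$, and the second term is symmetric. Where $|w|<\sqrt\eps$, use instead $f(\xi)^2f(\xi')^2+g(q)^2g(q')^2$. With the two arguments fixed, $p$ ranges over a ball of volume $O(\eps^{3/2})$, and $\sd\le4/\eps$ gives $O(\eps^{-1/2})$.
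\end{proof}

\begin{proposition}\label{prop:renew}
$\E\Theta-\E\Theta^\circ\to0$ as $\eps\to0$.
\end{proposition}
\begin{proof}
We must show that a pairing tends to zero if one of its pairs joins two different grid intervals. Lemma \ref{lem:string} disposes of pairings with a crossing. Consider a noncrossing pairing of $2N$ vertices, with its original time ordering. The times $s=(s_1,\dots,s_{2N})$ range over a product of simplices $\Delta$ of diameter $O(1/\eps)$.

Call the place between vertices $j$ and $j+1$ the \emph{link} $j$; there are also two outer links. A link \emph{belongs} to the innermost pair that encloses it, if there is one. At least one link belongs to each pair. Insert $\Pi_++\Pi_-$ at every link and fix the signs $\varsigma_j$. One sign suffices at the link containing the observable, which commutes with $\Pi_\pm(D)$. Up to the shift $\eps k$, all links belonging to a pair $c$ carry the same momentum $q_c$, and the links that belong to no pair carry the initial momentum $\xi$.

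The diagram is therefore $e^{i\eps k\cdot x}$ times a Fourier multiplier, whose symbol at $\xi$ is a finite sum of terms
\begin{equation}\label{eq:noncross}
\eps^N\int_\Delta ds\int_{\R^{3N}}dq\;e^{i\sum_j\theta_js_j}\,g(q,s).
\end{equation}
Here $\theta_j$ is the signed energy leaving vertex $j$ minus the one entering it. The amplitude $g$ is bounded in $C_c^\infty(dq)$. It depends on $s$ only through the differences $r_c$ between the last and first times of the pairs.

The shift $\eps k$ contributes a factor with bounded derivatives in $q$, since $\eps s_j\le T$. Apart from this factor and one independent of $q$, the exponential equals $\prod_ce^{i\tau_cE(q_c)}$, where
\[
\tau_c=\sum_{j\text{ belongs to }c}\varsigma_j(s_j-s_{j+1}).
\]
Applying \eqref{eq:disp} in each $q_c$ bounds the inner integral in \eqref{eq:noncross} by
\begin{equation}\label{eq:tau}
C\prod_c\la\tau_c\ra^{-3/2}.
\end{equation}

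\emph{Case 1: for every pair, all its links have the same sign.} Then $r_c=\pm\tau_c+\sum\pm\tau_{c'}$, where the sum is over the pairs $c'$ enclosed by $c$. So the $\tau_c$ and the first times of the pairs are linear coordinates on $\R^{2N}$. The first time of a pair that joins two grid intervals lies within $C|\tau|$ of some point $t_i/\eps$. Thus \eqref{eq:noncross} is bounded by
\[
C\int_{\R^N}\min(1,\eps|\tau|)\prod_c\la\tau_c\ra^{-3/2}\,d\tau\to0 .
\]

\emph{Case 2: two successive links $j_1<j_2$ belonging to some pair $c$ have opposite signs.} The vertices $j_1+1,\dots,j_2$ form a union of pairs. Translating their times together leaves $g$ unchanged. The derivative of the phase in this direction is
\[
\sum_{j_1<j\le j_2}\theta_j=\pm2E(q_c)+O(\eps).
\]
Since $E\ge m$, its reciprocal is smooth in $q$ with bounded derivatives. By the divergence theorem, \eqref{eq:noncross} is $\eps^N$ times a sum of integrals over the faces of $\Delta$ transversal to this direction, and \eqref{eq:tau} still bounds the integrands.

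Such a face has the form $\{s_j=\text{const}\}$, or $\{s_j=s_{j+1}\}$ with $j\in\{j_1,j_2\}$. The forms $\tau_{c'}$ involve disjoint nonempty sets of the increments $s_j-s_{j+1}$, and $\tau_c$ involves at least two. Hence they remain linearly independent on the face. The other $N-1$ coordinates on the face range over intervals of length $O(1/\eps)$, so \eqref{eq:noncross} is $O(\eps)$.
\end{proof}

We next identify the generator. With $U_n=U_n([0,h])$, let
\[
\D_h(B)=\E\{U_1^*BU_1+U_2^*B+BU_2\}.
\]
By Lemma \ref{lem:word}, each of these three terms has norm at most $Ch\|B\|$, for all $h$ and $\eps$.

\begin{lemma}\label{lem:second}
The function $\Sigma$ is bounded and continuous, and $\C$ is bounded on $\X$. As $h\to0$ and $\eps/h\to0$,
\[
\|h^{-1}\D_h(O(b))-O(\C b)\|\to0,
\]
uniformly for $b$ in compact subsets of $\X$.
\end{lemma}
\begin{proof}
First let $b\in C_c^\infty\cap\X$. Put $L=h/\eps$ and $\Phi_r(B)=\E[V(0),[\V(r),B]]$. By stationarity,
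\[
h^{-1}\D_h(O(b))=-\frac1L\int_0^Lds\int_0^{L-s}dr\;e^{isH}\Phi_r\big(O_{-\eps s}(b)\big)e^{-isH}.
\]
For a multiplier $g(D)$, the operator $\E\{V(r)g(D)V(0)\}$ is the multiplier with symbol
\[
\sum_{\mu,\nu}\int\tilde R_{\mu\nu}(\sigma_\eps r,\xi-q)\,\Gamma_\mu g(q)\Gamma_\nu\,\frac{dq}{(2\pi)^3}.
\]
Each of the four terms of $\Phi_r$ has exactly one factor $e^{\pm irH}$ between its two potentials, and $b$ confines either $\xi$ or $q$ to a compact set. By \eqref{eq:disp}, $\Phi_r(O_{-\eps s}(b))=e^{i\eps k\cdot x}\varphi(D)$ with $\|\varphi\|_\infty\les\la r\ra^{-3/2}$. For fixed $r$, the symbol $\varphi$ converges, uniformly in $\xi$ and $s$, to the symbol $\varphi_r$ obtained by putting $k=0$ and $\sigma_\eps=\sigma$. Also $\|[e^{isH},e^{i\eps k\cdot x}]\|\le h|k|$. Hence, up to $o(1)$, we obtain $e^{i\eps k\cdot x}$ times the multiplier
\[
-\frac1L\int_0^Le^{isQ}\Big(\int_0^\infty\varphi_r\,dr\Big)e^{-isQ}\,ds=-\sum_\pm\Pi_\pm\Big(\int_0^\infty\varphi_r\,dr\Big)\Pi_\pm+O(1/L).
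\]
The terms $B\V(r)V(0)$ and $V(0)\V(r)B$ give $-b\Sigma$ and $-\Sigma^*b$. The terms with $B$ between the potentials give the parts $r>0$ and $r<0$ of an integral over $\R$, which equals $\G b$ by Fourier transformation in $r$. All these symbols lie in $\X$, by \eqref{eq:disp} and dominated convergence. This proves the convergence for smooth $b$.

The bound $Ch\|B\|$ on the three terms of $\D_h$ now gives $\|b\Sigma\|_\infty+\|\G b\|_\infty\le C\|b\|_\infty$. The remaining statements follow by density.
\end{proof}

\begin{proposition}\label{prop:mean}
For each $t\le T$ and $b\in\X$, $\E F_b(t)-F_{e^{t\Li_k}b}(0)\to0$.
\end{proposition}
\begin{proof}
Let $t>0$ and $h=t/J\le h_0$. Proposition \ref{prop:trunc} gives
\begin{equation}\label{eq:approx}
\big\|F_b(t)-\la X_J,O_t(b)X_J\ra\big\|_{(2)}\le\delta(2+\delta)\|b\|_\X ,
\end{equation}
and likewise for the renewed field. The inner product is a finite sum of terms $\Theta$, and $\delta$ is arbitrary. So Proposition \ref{prop:renew} yields $\E F_b(t)-\E F_b^\circ(t)\to0$ for each such $h$.

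Let $f$ be deterministic, with $\|f\|\le1$ and support in $|x|\le(\rho+T)/\eps$. Let $b'$ lie in the compact set $\{e^{t'\Li_k}b:t'\le T\}$, and let $U=U([0,h])$. We use \eqref{eq:restart} and \eqref{eq:tail} with $N=3$, taking $f$ as the initial datum and enlarging $\rho$. Together with $\E U_1=0$, \eqref{eq:free} and Lemma \ref{lem:second}, they give
\begin{align*}
\E\la Uf,O_h(b')Uf\ra&=\big\la f,\big(O_h(b')+\D_h(O_h(b'))\big)f\big\ra+O(h^{3/2})\\
&=\la f,O(e^{h\Li_k}b')f\ra+h\,o(1),
\end{align*}
where $o(1)$ refers to $\eps\to0$ followed by $h\to0$. For the renewed field, the wave function $\psi^\circ(t_{j-1}/\eps)$ is independent of the field on $I_j$. By stationarity in time we may take it for $f$, and we obtain
\[
\E F_{b'}^\circ(t_j)=\E F^\circ_{e^{h\Li_k}b'}(t_{j-1})+h\,o(1).
\]
Take $b'=e^{(t-t_j)\Li_k}b$, sum over $j$, and let $\eps\to0$ and then $J\to\infty$.
\end{proof}

\subsection{Convergence of the second moment}
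\begin{proposition}\label{prop:var}
For each $t\le T$ and $b\in\X$, $\E|F_b(t)-\E F_b(t)|^2\to0$.
\end{proposition}
\begin{proof}
By \eqref{eq:approx}, it suffices to prove this for $\Theta$. Up to $o(1)$, its variance is the sum of the pairings of $\Theta\bar\Theta$ in which some pairs join the two factors. Cut off the momenta and remove the time ordering as before. Let $\mathbf p=(p_1,\dots,p_l)$, $l\ge1$, be the momenta of the joining pairs.

Each factor has the form $\la\psi_0,\sY(\mathbf p)\psi_0\ra$. Here $\sY(\mathbf p)$ is a string with $l$ free vertices, whose internal pairs have been integrated. By the Cauchy--Schwarz inequality it is enough to prove
\begin{equation}\label{eq:var}
\int|\la\psi_0,\sY(\mathbf p)\psi_0\ra|^2\,d\mathbf p\les\eps^{1/2}\ell^C .
\end{equation}
Note that $\int\sY^*\sY\,d\mathbf p$ is a completely paired string, in which each free vertex is paired with its mirror image. If an internal pair of $\sY$ encloses the last free vertex, this string has a crossing, and \eqref{eq:var} follows from Lemma \ref{lem:string}.

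Otherwise $\sY(\mathbf p)=BZ(p_l)\sY'(p_1,\dots,p_{l-1})$, after relabeling, where $B$ is completely paired. Lemma \ref{lem:string} gives $\|B^*\psi_0\|\les\ell^C$ and $\int\|\sY'\psi_0\|^2\,dp_1\cdots dp_{l-1}\les\ell^C$. Now apply \eqref{eq:weak} in $p_l$, with $g=B^*\psi_0$ and $f=\sY'\psi_0$.
\end{proof}

\subsection{Tightness}
\begin{proposition}\label{prop:tight}
We have
\[
\lim_{r\to0}\limsup_{\eps\to0}\ \sup_{\psi_0}\ \E\sup_{t,t'\le T,\ |t-t'|\le r}\|\phi(t)-\phi(t')\|=0 .
\]
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:trunc} on a grid of $[0,T]$. For every $t\in I_j$, unitarity gives
\[
\|\phi(t)-U([t_{j-1},t])X_{j-1}\|=\|\phi(t_{j-1})-X_{j-1}\| .
\]
Since $\delta$ is arbitrary, it suffices to prove the claim on $I_j$ for $y(t)=U([t_{j-1},t])Y$, with $Y$ a fixed monomial.

Let $t-t'\ge\eps^{3/4}$. In $y(t)-y(t')=(U([t',t])-1)U([t_{j-1},t'])Y$, expand first the right propagator and then the left one to order $N_\eps$. As in the proof of \eqref{eq:tail}, the remainders are $O(\eps^\infty)$. Summing \eqref{eq:restart} over $n\ge0$ and $n'\ge1$ gives
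\[
\|y(t)-y(t')\|_{(4)}\les|t-t'|^{1/2}.
\]
So the largest increment over the $2^i$ dyadic subintervals of $I_j$ has expectation $O(2^{-i/4})$, as long as their length is at least $\eps^{3/4}$. Inside an interval of length $2\eps^{3/4}$, the equation bounds the oscillation of $y$ by $2\eps^{1/4}M_\eps\|Y\|$, which has expectation $O(\eps^{1/8})$. Dyadic chaining bounds the expected modulus of continuity by $C(r^{1/4}+\eps^{1/8})$.
\end{proof}

Propositions \ref{prop:mean} and \ref{prop:var} give convergence at each fixed time. The functions $t\mapsto O_t(b)$ and $t\mapsto F_{e^{t\Li_k}b}(0)$ are Lipschitz uniformly in $\eps$. So Proposition \ref{prop:tight} yields \eqref{eq:goal}, and Theorem \ref{thm:main}(a) is proved.

\section{Fields that mix only in time}\label{sec:time}
\subsection{Convergence for $\alpha>1/2$}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
As in \cite{PV}, we decouple the wave from the field by stepping back in time. Choose $1/2<\beta<\beta'<\alpha$ and set
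\[
h=\eps^\beta,\qquad h'=\eps^{\beta'},\qquad \vartheta=h/\sqrt\eps .
\]
Then $\vartheta$, $h'/h$ and $\eps/h$ tend to zero. Let $\F_t$ be generated by the field in \eqref{eq:dirac} up to time $t$, and put $\phi(t)=\psi_0$ for $t<0$.

Suppose that $f$ is $\F_{t-h'}$-measurable with $\|f\|\le1$, and that $\Xi$ is a uniformly bounded operator depending on the field after time $t$. By (M), the conditional expectations of $\la f,\Xi f\ra$ and $|\la f,\Xi f\ra|^2$ given $\F_{t-h'}$ can be computed, up to $O(\eps^\infty)$, as if $f$ were deterministic. This is immediate for countably valued $f$, and follows in general by uniform approximation.

Let $|I|\le h$. Since the field is bounded, $\|U(I)-1\|\le C\vartheta$. For deterministic unit vectors $f,g$, Lemma \ref{lem:word} gives $\|U_1(I)f\|_{(2)}\les|I|^{1/2}$. In $U_n(I)$, the integral over the first time produces a factor $U_1$ on a subinterval, and for $n\ge3$ so does the integral over the last time. Bounding the other potentials in norm, we get
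\begin{equation}\label{eq:short}
\|U_n(I)f\|_{(2)}\les(C\vartheta)^{n-1}|I|^{1/2}\quad(n\ge1),\qquad \E|\la g,U_n(I)f\ra|\les(C\vartheta)^{n-2}h\quad(n\ge3).
\end{equation}

Let $\lambda=\sup_t\|\phi(t)-\phi(t-h')\|_{(2)}$. Take a deterministic contraction $B$ and an interval $I\subset[t,\infty)$ with $|I|\le h$. Replacing $\phi(t)$ by $\phi(t-h')$ and decoupling, we find
\[
\|(U(I)-1)B\phi(t)\|_{(2)}\le C|I|^{1/2}+C\vartheta\lambda+O(\eps^\infty).
\]
The choice $B=1$, $|I|\le h'$ gives $\lambda\le C\sqrt{h'}+C\vartheta\lambda$. Hence
\begin{equation}\label{eq:boot}
\lambda\les\sqrt{h'},\qquad \|(U(I)-1)B\phi(t)\|_{(2)}\les\sqrt h .
\end{equation}

Now let $b\in C_c^\infty\cap\X$ and $t_j=jh$. With $U=U([t_j,t_{j+1}])$ and $B_j=O_{t_j}(b)$, put
\[
\Xi_j=U^*B_jU-B_j=U^*[B_j,U-1],\qquad f_j=\phi(t_j-h').
\]
By \eqref{eq:free} and $\|U-1\|\le C\vartheta$,
\[
F_b(t_{j+1})-F_b(t_j)=hF_{ik\cdot\sv b}(t_j)+\la\phi(t_j),\Xi_j\phi(t_j)\ra+o(h).
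\]
By \eqref{eq:boot}, the vectors $\Xi_j\phi(t_j)$ and $\Xi_j^*f_j$ are $O(\sqrt h)$ in $\|\cdot\|_{(2)}$. So replacing $\phi(t_j)$ by $f_j$ in the inner product costs $O(\sqrt{hh'})=o(h)$ in $L^1$.

Expand $\Xi_j$ in the Dyson series. The terms of order one have mean zero, and those of order at least three have mean $O(\vartheta h)$ by \eqref{eq:short}. Stationarity and Lemma \ref{lem:second} give $\E\Xi_j=hO_{t_j}(\C b)+o(h)$. Since $\|f_j-\phi(t_j)\|\le C\vartheta$, it follows that
\[
\E\{\la f_j,\Xi_jf_j\ra\,|\,\F_{t_j-h'}\}=hF_{\C b}(t_j)+o(h).
\]

We also have $\E|\la f,\Xi_jf\ra|^2=o(h)$ for deterministic $\|f\|\le1$. The terms of order at least two contribute $O(\vartheta^2h)$, by \eqref{eq:short}. Those of order one are, up to conjugation, of the form $\la g,U_1f\ra$ with $\hat g$ supported in a fixed ball. Split $\hat R$ by a smooth cutoff at $|p|\sim P$. The outer part contributes $h$ times a quantity that vanishes as $P\to\infty$, by Lemma \ref{lem:word} and \eqref{eq:c2}. For the inner part apply \eqref{eq:weak} to $h^{-1/2}U_1$, with $\eps/h$ in the role of $\eps$; its contribution is $o(h)$.

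Let $m_j$ be $\la f_j,\Xi_jf_j\ra$ minus its conditional expectation given $\F_{t_j-h'}$. Then $\E|m_j|^2=o(h)$. The sums over even $j$ and over odd $j$ are martingales, so by Doob's inequality the partial sums up to $j=T/h$ tend to zero uniformly, in $L^2$. Between grid points, $F_b$ and $F_{\Li_kb}$ vary by $O(\vartheta)$. We have shown that
\[
\E\sup_{t\le T}\Big|F_b(t)-F_b(0)-\int_0^tF_{\Li_kb}(t')\,dt'\Big|\to0 .
\]
By density this holds for all $b\in\X$. Iterating it $N$ times produces the Taylor polynomial of $F_{e^{t\Li_k}b}(0)$, with a remainder at most $(T\|\Li_k\|)^N\|b\|_\X/N!$. Letting $\eps\to0$ and then $N\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Failure for $\alpha\le1/2$}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\mathsf n$ be a smooth radial probability density, supported in $1/2\le|p|\le2$ and positive on $|p|=1$. Draw $p$ with density $\mathsf n$ and, independently, $\theta$ uniformly in $[0,2\pi]$. Redraw both at the points of a Poisson process of rate one. For a constant $g$ to be chosen, set
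\[
A_0(t,x)=g\cos(p_t\cdot x+\theta_t),\qquad A_1=A_2=A_3=0 .
\]
Then $\tilde R_{00}(t,p)=4\pi^3g^2e^{-|t|}\mathsf n(p)$, and (R) and (M) hold.

Let $b\in C_c^\infty$ be scalar with $0\le b\le1$, and let $B=(b\Pi_+)(D)$. We claim that for every unit vector $\psi_0$,
\begin{equation}\label{eq:frozen}
\E\la\psi(t/\eps),B\psi(t/\eps)\ra\ge\la\psi_0,B\psi_0\ra-Cg\sqrt\eps\,(1+t\eps^{-\alpha}),
\end{equation}
with $C$ independent of $g$, $t$ and $\eps$.

Put $\delta=g\sqrt\eps$. Between two jumps the Hamiltonian is $H'=H-\delta\cos(p\cdot x+\theta)$. It acts separately on each momentum fiber $\ell^2(\xi+\Z p;\CC^4)$. In that fiber let $P_\xi$ be the projection onto the range of $\Pi_+(\xi)$ at the site $\xi$. Let $u=u_++u_-$ be a unit vector at this site, with $u_\pm=\Pi_\pm(\xi)u$. Conservation of $H'$ and $\|H'-H\|\le\delta$ give
\[
\|(H\mp E(\xi))e^{-isH'}u_\pm\|\le2\delta|u_\pm|\qquad\text{for all }s .
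\]
Define
\[
\Lambda=\min\Big(2m,\ \min_{n\ne0}|E(\xi+np)-E(\xi)|\Big),\qquad \eta=\min(1,4\delta^2/\Lambda^2).
\]
Then $\|P_\xi e^{-isH'}u_+\|^2\ge(1-\eta)|u_+|^2$ and $\|P_\xi e^{-isH'}u_-\|\le\delta/m$. Since $B\ge b(\xi)P_\xi$ in the fiber,
\[
\la u,e^{isH'}Be^{-isH'}u\ra\ge b(\xi)\big(|u_+|^2-\eta-2\delta/m\big).
\]
For $\xi$ in the support of $b$, only boundedly many $n$ matter in $\Lambda$, because $|p|\ge1/2$. For each of them and $r\le2m$, the set of $p$ with $|E(\xi+np)-E(\xi)|<r$ has volume $O(r)$. Hence $\mathbb P(\Lambda<r)\les r$, and $\E\eta\les\delta$.

Averaging over $\theta$ removes the entries of $e^{isH'}Be^{-isH'}$ between different sites. We conclude that
\[
\E\{e^{isH'}Be^{-isH'}\}\ge B-C\delta\qquad\text{for all }s .
\]
Now condition on the jump times. The averaged evolution of observables is a composition of maps of this form, each of which preserves the order and the identity. Their expected number up to time $t$ is $1+t\eps^{-\alpha}$. This proves \eqref{eq:frozen}.

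We compare this with the transport equation. We have $\C=g^2\C_1$ with $\C_1$ independent of $g$. By \eqref{eq:omega}, with $\delta(\cdot)$ the Dirac mass,
\[
\C_1(b\Pi_+)(\xi)=\pi\,\Pi_+(\xi)\int\mathsf n(\xi-q)\,\omega_0(\xi,q)\,\delta\big(E(q)-E(\xi)\big)\big(b(q)-b(\xi)\big)\,dq .
\]
Choose $b$ with a strict global maximum at a point $\xi_0$ with $|\xi_0|=1$. The integral is then negative near $\xi_0$. Fix a unit vector $\psi_0=\Pi_+(D)\psi_0$ with Fourier support in that neighborhood. There are $t_*,c_*>0$, independent of $g$, such that
\[
\la\psi_0,(e^{t_*\C_1}(b\Pi_+))(D)\psi_0\ra=\la\psi_0,B\psi_0\ra-c_* .
\]

Let $t=t_*/g^2$, $\Psi_0=\eps^{-3/2}\psi_0(\cdot/\eps)$ and $a=\chi(x)b(\xi)\Pi_+(\xi)$, where $\chi\in C_c^\infty$ equals one on $|x|\le t+2$. The data concentrate at the origin, and both equations propagate at speed at most one. So the cutoff $\chi$ has no effect in the limit, and
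\[
\la W_\eps(0),e^{t\Li}a\ra\to\la\psi_0,B\psi_0\ra-c_* .
\]
On the other hand, for $\alpha\le1/2$, \eqref{eq:frozen} gives
\[
\liminf_{\eps\to0}\E\la W_\eps(t),a\ra\ge\la\psi_0,B\psi_0\ra-Ct_*/g .
\]
Any $g>Ct_*/c_*$ completes the proof.
\end{proof}

\begin{remark}
The Gaussian field with the same covariance satisfies (S), so Theorem \ref{thm:main} applies to it for every $\alpha\le1$. Thus for $\alpha\le1/2$ the covariance alone does not determine the limit.
\end{remark}

\section{Conclusion and further discussions}\label{sec:conclusion}
Fluctuations in time are not needed for the transport limit of the Dirac equation, provided that the field decorrelates in space. Mixing in time can replace that hypothesis precisely when $\alpha>1/2$. The threshold $\sqrt\eps$ is the time in which a single resonant plane wave of the field has an effect of order one on the solution.

We obtain no rate of convergence and do not go beyond the kinetic time scale, because the orders $N_j$ in Proposition \ref{prop:trunc} may grow quickly with $j$. As in \cite{GB}, the cross modes are controlled only after integration in time. The positivity of the mass is used to separate the two bands, and the dimension enters through \eqref{eq:disp}, Lemma \ref{lem:res} and Lemma \ref{lem:string}. The massless and two dimensional equations are not covered.

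\end{document}
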